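\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks[4]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Harnack inequalities for convex mean curvature flow]{Harnack inequalities for convex mean curvature flow in hyperbolic space and in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Hamilton's differential Harnack inequality to closed convex solutions of the mean curvature flow in an arbitrary Riemannian manifold. The ambient curvature enters through an explicit error term of lower order, and no sign, symmetry or pinching condition is imposed. In hyperbolic space $\mathbb{H}^{n+1}$, the constants depend only on $n$. For $n\geq 2$, we show that the error term cannot be omitted there and that its leading coefficient is optimal. If the initial hypersurface in $\mathbb{H}^{n+1}$, $n\geq 2$, has nonnegative sectional curvature, we prove that Hamilton's inequality holds with no error term, in a strengthened form. The proofs apply the maximum principle to auxiliary functions built from the Hessian of the arrival time.
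\end{abstract}

\maketitle

\section{Introduction}

When a convex hypersurface moves by its mean curvature in a Riemannian manifold, can its speed at one point and time be compared with its speed at another? In Euclidean space the answer is given by Hamilton's Harnack inequality, one of the basic tools in the analysis of singularities. Let $M^n$ be a closed manifold, let $N^{n+1}$ be a Riemannian manifold, and let $F:M\times[0,T]\to N$ be a smooth family of immersions with unit normal $\nu$ such that
\begin{equation}\label{MCF}
\partial_tF=-H\nu.
\end{equation}
We write $h$ for the second fundamental form, $\kappa_1\leq\cdots\leq\kappa_n$ for its eigenvalues and $H$ for its trace. The solution is called convex if $h\geq 0$ and $H>0$ on $M\times[0,T]$, and strictly convex if $h>0$. For $t>0$ and a tangent vector $V$, the Harnack quantity is
\begin{equation}\label{Z}
Z(V)=\partial_tH+2\nabla_VH+h(V,V)+\frac{H}{2t}.
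\end{equation}
When $h>0$, its minimum over $V$ equals $\partial_tH-h^{-1}(\nabla H,\nabla H)+H/(2t)$.

Following the work of Li and Yau \cite{LY} on the heat equation, Hamilton \cite{Ham} proved in 1995 that $Z\geq 0$ for convex solutions in $\mathbb{R}^{n+1}$. Chow \cite{Chow} obtained an inequality of this type for flows by powers of the Gauss curvature, and Andrews \cite{And} treated a large class of speeds by means of the Gauss map. Lynch \cite{Lyn} extended Andrews' inequality to certain noncompact solutions. Recently, Sobnack and Topping \cite{ST} found a Harnack inequality for plane curves which needs no convexity.

Much less is known when $N$ is curved. On the sphere, Harnack inequalities were proved by Bryan and Louie \cite{BL} for curves, by Bryan and Ivaki \cite{BI} for hypersurfaces, and by Bryan, Ivaki and Scheuer \cite{BIS1} for more general speeds. The closest result to ours is also due to Bryan, Ivaki and Scheuer \cite{BIS2}. It states that if $N$ is locally symmetric, has nonnegative sectional curvature and is Einstein with constant $r$, then strictly convex solutions satisfy $Z\geq rH$. Bryan, Kr\"oner and Scheuer \cite{BKS} dropped local symmetry for flows by $H^p$, $0<p<1$, in positively curved Einstein manifolds, under additional quantitative assumptions. They regarded a differential Harnack inequality in general ambient spaces as unlikely to hold.

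Negative curvature has remained out of reach of these methods, even in hyperbolic space. For that case, the authors of \cite{BIS1} report that ``essentially all the terms have the wrong sign and no Harnack inequality seems possible''. In \cite{BIS2} they obtained what they call pseudo-Harnack inequalities for some expanding flows of strictly horo-convex hypersurfaces, that is, hypersurfaces with $\kappa_1>1$. These contain no gradient term, so they do not compare different points, and they do not cover \eqref{MCF}.

We show that a Harnack inequality does hold for all convex solutions, in hyperbolic space and in every other ambient manifold. The point is that the correction to $Z(V)$ has to depend on $V$, and that it can be taken to grow only linearly in $V$. We state the hyperbolic result first.

\begin{theorem}\label{Thm-hyperbolic}
Every convex solution of \eqref{MCF} in $\mathbb{H}^{n+1}$, $n\geq 1$, satisfies
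\begin{equation}\label{Harnack-hyperbolic}
Z(V)+2H\bigg(\sqrt{H^2+|V|^2+\frac{n}{2t}}+n\bigg)\geq 0
\end{equation}
for all $t\in(0,T]$ and all tangent vectors $V$.

For $n\geq 2$, the growth $2H|V|$ of the error term is optimal. More precisely, for each $\theta\in(0,1)$ there is a smooth convex solution on some interval $[0,T]$, strictly convex for $t<T$, which has a unit tangent vector $e$ at time $T$ with
\begin{equation}\label{Sharpness}
\lim_{s\to+\infty}\frac{Z(se)}{sH}<-2\theta.
\end{equation}
\end{theorem}

In these examples, $\partial_tH-h^{-1}(\nabla H,\nabla H)$ is unbounded below as $t\to T$, although the solution stays smooth. Thus no bounded correction independent of $V$ can restore Hamilton's inequality for all strictly convex solutions. This accounts for the difficulty met in \cite{BIS1}.

Now let $N$ be arbitrary, with Levi-Civita connection $D$ and curvature tensor $R$. Fix constants $K,K_1,K_2\geq 0$ and $r\in\mathbb{R}$ such that, on the image of $F$,
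\begin{equation}\label{Bounds}
\sec\geq-K,\qquad \Ric\geq r,\qquad |\Ric(e,e')|\leq K_1,\qquad |DR|\leq K_2.
\end{equation}
Here $e,e'$ is any orthonormal pair, and $|DR|$ is the supremum of $DR$ on unit vectors. Such constants always exist, by compactness.

\begin{theorem}\label{Thm-general}
Consider a convex solution of \eqref{MCF} in $N$ with $H\geq H_0>0$, and set
\begin{equation}\label{k}
k=\sqrt{K+\frac{2nK_2}{H_0}}+\frac{3K_1}{H_0}.
\end{equation}
Then, for all $t\in(0,T]$ and all tangent vectors $V$,
\begin{equation}\label{Harnack-general}
Z(V)+H\bigg(2k\sqrt{H^2+|V|^2+\frac{n}{2t}}+nk^2-r\bigg)\geq 0.
\end{equation}
\end{theorem}

If $N$ is locally symmetric and Einstein, we may take $K_1=K_2=0$, and $k=\sqrt K$ does not depend on the solution. This covers all irreducible symmetric spaces of noncompact type. For $K=0$ it gives back the inequality $Z\geq rH$ of \cite{BIS2}. In every case $k$ and $r$ tend to zero under parabolic blow-up, so that \eqref{Harnack-general} becomes Hamilton's inequality in the limit.

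For curves, neither $H_0$ nor any assumption at positive times is needed.

\begin{corollary}\label{Cor-curves}
Let $n=1$, let $N$ be any surface, and suppose that the initial curve has positive geodesic curvature. Then \eqref{Harnack-general} holds with $r=-K$ and $k=\sqrt K+(2K_2)^{1/3}$.
\end{corollary}

After integration, the main part of the error term is bounded by a length measured in $N$.

\begin{corollary}\label{Cor-integrated}
Suppose that \eqref{Harnack-general} holds. Let $0<t_1<t_2\leq T$, let $x:[t_1,t_2]\to M$ be a smooth path from $x_1$ to $x_2$, and let $\ell$ be the length of the curve $t\mapsto F(x(t),t)$ in $N$. Then
\begin{align*}
\log\frac{\sqrt{t_1}\,H(x_1,t_1)}{\sqrt{t_2}\,H(x_2,t_2)}
\leq{}&\int_{t_1}^{t_2}\frac{h(\dot x,\dot x)}{4H}\,\dd t+2k\ell\\
&+2k\sqrt{2n}\,(\sqrt{t_2}-\sqrt{t_1})+(nk^2-r)(t_2-t_1).
\end{align*}
\end{corollary}

Our last result gives a natural class of solutions in hyperbolic space for which the error term disappears. By the Gauss equation, a hypersurface of $\mathbb{H}^{n+1}$, $n\geq 2$, has nonnegative sectional curvature exactly when $\kappa_i\kappa_j\geq 1$ for $i\neq j$. We then choose $\nu$ so that $h>0$. This class contains the horo-convex hypersurfaces, but it allows $\kappa_1$ to be arbitrarily small.

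\begin{theorem}\label{Thm-sectional}
Consider a solution of \eqref{MCF} in $\mathbb{H}^{n+1}$, $n\geq 2$, whose initial hypersurface has nonnegative sectional curvature. Then
\begin{equation}\label{Harnack-sectional}
Z(V)+h(W,W)\geq 2|V\wedge W|
\end{equation}
for all $t\in(0,T]$ and all tangent vectors $V,W$ at a common point. In particular, $h>0$ and
$$\partial_tH-h^{-1}(\nabla H,\nabla H)+\frac{H}{2t}\geq 0.$$
\end{theorem}

\begin{remark}
Convexity need not be preserved in a curved background. As in \cite{BIS2}, it is therefore a hypothesis on the whole solution in Theorems \ref{Thm-hyperbolic} and \ref{Thm-general}. In $\mathbb{H}^{n+1}$ it is automatic if the initial hypersurface has positive Ricci curvature, by a theorem of Andrews and Chen \cite{AC}. The constant $H_0$ is controlled by the initial data. Indeed, the evolution equation $\partial_tH=\Delta H+(|h|^2+\Ric(\nu,\nu))H$ from \cite{Hui} and the maximum principle give
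\begin{equation}\label{H-lower}
H(\cdot,t)\geq e^{rt}\min_MH(\cdot,0)\qquad\text{if }H(\cdot,0)>0.
\end{equation}
\end{remark}

Let us describe the method. We regard the hypersurfaces as the level sets of $v=-t$, the negative of the arrival time. Hamilton's inequality then says that $D^2v+\frac{1}{2t}\dd v\otimes\dd v\geq 0$. In Euclidean space, this link with concavity of the arrival time was developed by Bourni and Langford \cite{BoL}, following a remark of Trudinger; see also Helmensdorfer and Topping \cite{HT} for the interpretation of Harnack inequalities as convexity statements. As in \cite{Ham}, we argue at a first null vector and extend it with a prescribed covariant derivative. Proposition \ref{Prop-extension} provides extensions for which all derivatives of $D^2v$ cancel, even if the vector is not in the kernel of the above quadratic form. This allows corrections that are nonlinear in the vector.

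For Theorem \ref{Thm-general}, we add a concave function of $H^2+|V|^2$. The maximum principle produces a good term which is roughly the square of this function. A function of linear growth in $|V|$ therefore absorbs the ambient curvature terms, which are quadratic in $|V|$. Square root corrections also occur in the estimates of Yau \cite{Yau} and of Bakry and Qian \cite{BQ} for the linear heat equation under a negative Ricci lower bound.

For Theorem \ref{Thm-sectional}, we use the two-plane condition $v_{ii}v_{jj}-v_{ij}^2\geq\sum_{l\neq i,j}v_l^2$. Zhang and Zhou \cite{ZZ} established this condition for the negative logarithm of the first Dirichlet eigenfunction of a horo-convex domain. We also use their technique of controlling the remaining directions by the extremality of the two-plane.

Section \ref{Sec-prelim} contains the identities for the arrival time. Theorems \ref{Thm-hyperbolic} and \ref{Thm-general} and the two corollaries are proved in Section \ref{Sec-convex}, and Theorem \ref{Thm-sectional} in Section \ref{Sec-sectional}.

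\section{Preliminaries}\label{Sec-prelim}

In this section we express $Z$ through the arrival time, differentiate the level set equation, and construct the vector fields needed for the maximum principle. Our only assumption on the solution here is $H>0$.

\subsection{Geometry of the arrival time}

Since $H>0$, the differential of $F:M\times[0,T]\to N$ is invertible. We pull back the metric of $N$ to $M\times[0,T]$ and keep the notation $D$, $R$ and $\ip{\cdot}{\cdot}$. Then $\partial_t=-H\nu$. A vector is called tangent if it is orthogonal to $\nu$, and $X^\top$ denotes the tangent part of $X$. The symbols $\nabla$ and $\Delta$ refer to the time slices, and $h(V,W)=\ip{D_V\nu}{W}$. The vectors $e_1,\dots,e_n$ form a tangent orthonormal basis, $D_i=D_{e_i}$, and Latin indices run from $1$ to $n$.

With $v=-t$, we set
$$P=\frac1H,\qquad p=Dv=P\nu,\qquad S=D^2v,\qquad \beta=(S\nu)^\top,\qquad \gamma=\frac1{2t}.$$
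We view $S$ both as a bilinear form and as the endomorphism $SX=D_Xp$. For tangent $V,W$,
$$S(V,W)=\frac{h(V,W)}{H},\qquad S(V,\nu)=-\frac{\nabla_VH}{H^2},\qquad S(\nu,\nu)=\frac{\partial_tH}{H^3}.$$
In particular, $v$ solves the level set equation
\begin{equation}\label{Level}
\operatorname{tr}S-S(\nu,\nu)=\sum_iS(e_i,e_i)=1.
\end{equation}
The vectors $X$ with $\ip pX=1$ are exactly those of the form $X=H\nu-V$ with $V$ tangent. For such a vector,
\begin{equation}\label{Z-Hessian}
|X|^2=H^2+|V|^2,\qquad S(X,X)+\gamma=\frac{Z(V)}{H}.
\end{equation}

On functions and tensors we use the operator
$$L=\sum_iD^2_{e_i,e_i}-2HD_\beta.$$
For a function $f$ it equals $\Delta f-\partial_tf-2H\nabla_\beta f$. Hence $Lt=-1$ and $L\gamma=2\gamma^2$. Moreover, if $f$ vanishes at $(x_0,t_0)$, where $t_0>0$, and is nonnegative nearby for $t\leq t_0$, then
\begin{equation}\label{Touching}
Lf\geq\Delta f\geq 0\qquad\text{at }(x_0,t_0).
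\end{equation}

\subsection{Commutation formulas}

Our curvature convention is
$$R(X,Y)=[D_X,D_Y]-D_{[X,Y]},\qquad R(X,Y,U,W)=\ip{R(X,Y)U}{W},$$
so that $R(X,Y,Y,X)$ is the sectional curvature for orthonormal $X,Y$. Since $S=Dp$,
\begin{equation}\label{Codazzi}
(D_XS)(Y,W)-(D_YS)(X,W)=R(X,Y,p,W).
\end{equation}
With a vector $X$ we associate the tangent vector
$$\eta=\eta_X=D_X\nu=H(SX)^\top$$
and the curvature expressions
\begin{align*}
\mathcal D(X)&=\sum_i\big[(D_iR)(e_i,X,p,X)+(D_XR)(e_i,X,p,e_i)\big],\\
\mathcal R(X)&=-2\sum_{i,j}S(e_i,e_j)R(e_i,X,X,e_j)+2\sum_iR(X,e_i,e_i,SX)+\mathcal D(X).
\end{align*}

\begin{lemma}\label{Lem-commutation}
For every vector $X$,
\begin{align}
\sum_i(D_XS)(e_i,e_i)={}&2\ip\eta\beta,\qquad\quad \ip{Lp}{X}=\Ric(X,p),\label{First}\\
(LS)(X,X)={}&4(D_XS)(\nu,\eta)+2S(\eta,\eta)-2|\eta|^2S(\nu,\nu)\notag\\
&-4HS(X,\nu)\ip\eta\beta+\mathcal R(X).\label{Second}
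\end{align}
\end{lemma}

\begin{proof}
The first identity is the derivative of \eqref{Level} in the direction $X$. Together with \eqref{Codazzi}, it gives $\sum_i(D_iS)(e_i,X)=2\ip\eta\beta+\Ric(X,p)$. Since $HS(\beta,X)=\ip\eta\beta$, the formula for $Lp$ follows.

Write $\nu''=D^2_{X,X}\nu$. Differentiating \eqref{Level} twice, we find
\begin{equation}\label{Level-twice}
\sum_i(D^2_{X,X}S)(e_i,e_i)=4(D_XS)(\nu,\eta)+2S(\eta,\eta)+2S(\nu,\nu'').
\end{equation}
From $|\nu|=1$ we get $\ip{\nu''}{\nu}=-|\eta|^2$. From $p=P\nu$ and $D_XP=S(X,\nu)$ we get
$$((D_XS)X)^\top=P(\nu'')^\top+2S(X,\nu)\eta.$$
Applying \eqref{Codazzi} to $(D_XS)(\beta,X)$, we conclude that
\begin{equation}\label{nu-twice}
\begin{aligned}
S(\nu,\nu'')={}&-|\eta|^2S(\nu,\nu)+H(D_\beta S)(X,X)\\
&+R(\beta,X,X,\nu)-2HS(X,\nu)\ip\eta\beta.
\end{aligned}
\end{equation}

Next, for any vector $e$, the derivative of \eqref{Codazzi} and the Ricci identity give
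\begin{align*}
(D^2_{e,e}S)(X,X)&=(D^2_{e,X}S)(e,X)+(D_eR)(e,X,p,X)-R(e,X,X,Se),\\
(D^2_{e,X}S)(e,X)&=(D^2_{X,e}S)(e,X)+R(X,e,e,SX)-R(e,X,X,Se),\\
(D^2_{X,e}S)(X,e)&=(D^2_{X,X}S)(e,e)+(D_XR)(e,X,p,e)+R(X,e,e,SX).
\end{align*}
We add these, take $e=e_i$ and sum over $i$. Since $Se_i=\sum_jS(e_i,e_j)e_j+\ip\beta{e_i}\nu$, the result is
$$\sum_i(D^2_{e_i,e_i}S)(X,X)=\sum_i(D^2_{X,X}S)(e_i,e_i)-2R(\beta,X,X,\nu)+\mathcal R(X).$$
Inserting \eqref{Level-twice} and \eqref{nu-twice} proves \eqref{Second}.
\end{proof}

\subsection{Auxiliary vector fields}

Fix a point and a vector $X$ at that point. Let $B=\mu I+\Omega$ act on tangent vectors, where $\mu\in\mathbb{R}$ and $\Omega$ is skew-symmetric. A \emph{$B$-extension} of $X$ is a local vector field, still denoted by $X$, which satisfies
\begin{equation}\label{Extension}
D_iX=Be_i-\ip\eta{e_i}\nu,\qquad \sum_iD^2_{e_i,e_i}X=0
\end{equation}
at the given point. To construct one, choose its components in a radially parallel frame to be affine functions of normal coordinates. By \eqref{Extension},
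\begin{equation}\label{LX}
LX=-2H\big(B\beta-\ip\eta\beta\nu\big).
\end{equation}

\begin{proposition}\label{Prop-extension}
Let $X$ be a $B$-extension and put $a=\ip pX$. At the given point,
\begin{equation}\label{La}
\nabla a=0,\qquad La=2\mu+\Ric(X,p),
\end{equation}
and
\begin{equation}\label{Key}
\begin{aligned}
L\big(S(X,X)\big)={}&2S(\eta,\eta)+2\sum_iS(Be_i,Be_i)\\
&+4\sum_iR(e_i,X,p,Be_i)+\mathcal R(X).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We have $D_ia=S(e_i,X)-P\ip\eta{e_i}=0$. By \eqref{Level}, \eqref{First} and \eqref{LX},
\begin{align*}
La&=\ip{Lp}X+2\sum_iS(e_i,D_iX)+\ip p{LX}\\
&=\Ric(X,p)+\big(2\mu-2\ip\eta\beta\big)+2\ip\eta\beta.
\end{align*}
This proves \eqref{La}. By the product rule, $L(S(X,X))$ is the sum of $(LS)(X,X)$ and the three terms
\begin{align*}
4\sum_i(D_iS)(X,D_iX)&=8\mu\ip\eta\beta-4(D_XS)(\eta,\nu)+4\sum_iR(e_i,X,p,Be_i),\\
2\sum_iS(D_iX,D_iX)&=2\sum_iS(Be_i,Be_i)-4\ip{B\eta}\beta+2|\eta|^2S(\nu,\nu),\\
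2S(X,LX)&=-4\ip\eta{B\beta}+4HS(X,\nu)\ip\eta\beta.
\end{align*}
In the first line we used \eqref{Codazzi}, \eqref{First} and the symmetry of $D_XS$. Now add \eqref{Second} and note that $\ip{B\eta}\beta+\ip\eta{B\beta}=2\mu\ip\eta\beta$. What remains is \eqref{Key}.
\end{proof}

In $\mathbb{H}^{n+1}$ we have $R(X,Y,U,W)=\ip XU\ip YW-\ip YU\ip XW$. The formulas above then become
\begin{equation}\label{La-hyperbolic}
Lp=-np,\qquad La=2\mu-na,
\end{equation}
and
\begin{equation}\label{Key-hyperbolic}
\begin{aligned}
L\big(S(X,X)\big)={}&2S(\eta,\eta)+2\sum_iS(Be_i,Be_i)-4n\mu a+2|X|^2\\
&-2S(X^\top,X^\top)+2S(X,X^\top)-2nS(X,X).
\end{aligned}
\end{equation}

\section{The convex case}\label{Sec-convex}

We first derive an inequality that holds at the first zero of a general corrected Harnack quantity. A suitable choice of the correction then yields Theorem \ref{Thm-general}. The section ends with the examples required for Theorem \ref{Thm-hyperbolic}.

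\subsection{A maximum principle}

Let $E(z,t)$ be a smooth function of $z>0$ and $t>0$ with $E_{zz}\leq 0$. For vectors $X$ with $a=\ip pX>0$, define
\begin{equation}\label{Aux-convex}
f(X)=S(X,X)+a^2E\bigg(\frac{|X|^2}{a^2},t\bigg).
\end{equation}
This function is homogeneous of degree two in $X$.

\begin{proposition}\label{Prop-max}
Suppose that $f\geq 0$ for $0<t\leq t_0$, and that $f(X)=0$ for a vector $X=H\nu-V$ at time $t_0$. Evaluate $E$ and its derivatives at $(z,t_0)$, where $z=|X|^2$, and put
$$\rho=E_z,\qquad \Gamma=E-z\rho,\qquad m=1+n\rho.$$
Let $Q$ be the restriction of $S+\rho\ip\cdot\cdot$ to tangent vectors, and let $q=Q(V,V)$. Then, for every $\mu\in\mathbb{R}$,
\begin{equation}\label{Max}
\begin{aligned}
0\leq{}&2m\mu^2+4\mu\big(\Gamma+\Ric(X,p)\big)-E_t+2q\rho\,(2\mu+3\rho H^2)\\
&-2\sum_{i,j}Q(e_i,e_j)R(e_i,X,X,e_j)+\mathcal D(X).
\end{aligned}
\end{equation}
\end{proposition}

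\begin{proof}
The derivative of $f$ with respect to $X$ vanishes, so
\begin{equation}\label{Critical}
SX=-\rho X-\Gamma p.
\end{equation}
Hence $\eta=\rho HV$. Pairing \eqref{Critical} with $V$ gives $H\ip\beta V-S(V,V)=\rho|V|^2$. Therefore
$$H\ip\beta V=q,\qquad \ip\eta\beta=\rho q.$$
Take a $\mu I$-extension of $X$. From \eqref{Extension} and \eqref{LX},
$$L|X|^2=2n\mu^2+2\rho^2H^2|V|^2+4q(\mu+\rho H^2).$$
From \eqref{Key}, \eqref{Level} and \eqref{Critical},
\begin{align*}
L\big(S(X,X)\big)={}&2\rho^2H^2S(V,V)+2\mu^2+(4\mu-2\Gamma)\Ric(X,p)\\
&-2\sum_{i,j}Q(e_i,e_j)R(e_i,X,X,e_j)+\mathcal D(X).
\end{align*}
Since $a=1$ and $\nabla a=0$ at the point, the chain rule and \eqref{La} give
$$Lf=L\big(S(X,X)\big)+2\Gamma\big(2\mu+\Ric(X,p)\big)+\rho L|X|^2+E_{zz}\big|\nabla|X|^2\big|^2-E_t.$$
We insert the two preceding formulas. Then \eqref{Max} follows from $E_{zz}\leq 0$ and \eqref{Touching}.
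\end{proof}

\subsection{Proof of Theorem \ref{Thm-general}}

\begin{proof}
We may assume $K>0$, and hence $k>0$, since the case $K=0$ follows by letting $K\to 0$. Put
$$w=\sqrt{z+n\gamma},\qquad \delta=\varepsilon e^{4nk^2t},\qquad E=\gamma+2kw+nk^2-r+\delta w^2.$$
Here $\varepsilon>0$ is so small that
\begin{equation}\label{Small}
3\delta H^2\leq\gamma\qquad\text{on }M\times(0,T].
\end{equation}
The function $E$ is concave in $z$. We claim that the function $f$ in \eqref{Aux-convex} is positive. By \eqref{Z-Hessian}, the theorem then follows as $\varepsilon\to 0$.

Since $h\geq 0$, there is a constant $C$ such that
$$f(H\nu-V)\geq\gamma+\varepsilon|V|^2-C(1+|V|).$$
The right-hand side is positive when $t$ is small or $|V|$ is large. If the claim fails, there is therefore a first time $t_0>0$ at which $f$ vanishes, and Proposition \ref{Prop-max} applies. In its notation,
$$\rho=\frac kw+\delta,\qquad \Gamma+r=m(\gamma+kw)-n\delta kw,\qquad E_t=-2m\gamma^2+4nk^2\delta w^2.$$
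We choose
$$\mu=-(\gamma+kw)$$
and write the right-hand side of \eqref{Max} as $\mathrm{I}+\mathrm{II}+\mathrm{III}$, where
\begin{align*}
\mathrm{I}&=2m\mu^2+4\mu(\Gamma+r)-E_t,\\
\mathrm{II}&=2q\rho\,(2\mu+3\rho H^2)-2\sum_{i,j}Q(e_i,e_j)R(e_i,X,X,e_j),\\
\mathrm{III}&=4\mu\big(\Ric(X,p)-r\big)+\mathcal D(X).
\end{align*}

The first term can be computed exactly. As $m\geq 1+n\delta$,
\begin{equation}\label{I}
\mathrm{I}=-2mk^2w^2-4(m-n\delta)kw\gamma\leq-2mk^2w^2-4kw\gamma.
\end{equation}

For the second term, put $y=|V|^2/w^2$, so that $H^2\leq(1-y)w^2$. By \eqref{Small},
\begin{align*}
\rho(2\mu+3\rho H^2)
&=\frac{3k^2H^2}{w^2}-2k^2+\frac{2k}{w}(3\delta H^2-\gamma)+\delta(3\delta H^2-2\gamma-2kw)\\
&\leq k^2(1-3y).
\end{align*}
Convexity and \eqref{Level} show that $Q\geq 0$ and $\operatorname{tr}Q=m$. In particular $0\leq q\leq mw^2y$. For a unit tangent vector $e$ we have $R(e,X,X,e)\geq-K(z-\ip eV^2)$. Diagonalizing $Q$, we deduce that
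$$-2\sum_{i,j}Q(e_i,e_j)R(e_i,X,X,e_j)\leq 2Kmw^2-2Kq.$$
Now $k^2(1-3y)-K\leq(k^2-K)(1-3y)$. Also $q(1-3y)\leq mw^2/12$, because $y(1-3y)\leq1/12$. Thus
$$\mathrm{II}\leq 2Kmw^2+\frac16(k^2-K)mw^2.$$
Together with \eqref{I}, this gives
\begin{equation}\label{I+II}
\mathrm{I}+\mathrm{II}\leq-\frac{11}6(k^2-K)mw^2-4kw\gamma.
\end{equation}
So far, the only property of $k>0$ that we have used is $k^2\geq K$.

For the third term, \eqref{Bounds} implies
$$\Ric(X,p)=\Ric(\nu,\nu)-\frac{\Ric(V,\nu)}{H}\geq r-\frac{K_1w}{H_0},\qquad |\mathcal D(X)|\leq\frac{2nK_2w^2}{H_0}.$$
By \eqref{k}, we have $k\geq 3K_1/H_0$ and $k^2-K\geq(3kK_1+2nK_2)/H_0$. Since $\mu<0$,
$$\mathrm{III}\leq\frac{4K_1}{H_0}w\gamma+\frac{4kK_1+2nK_2}{H_0}w^2\leq\frac43kw\gamma+\frac43(k^2-K)w^2.$$
Adding \eqref{I+II} and using $m\geq 1$, we obtain $\mathrm{I}+\mathrm{II}+\mathrm{III}\leq-\frac83kw\gamma<0$. This contradicts \eqref{Max} and proves the claim.
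\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-curves}]
The solution is convex by \eqref{H-lower}. We repeat the preceding proof with the new value of $k$, up to \eqref{I+II}. Let $\mathcal K$ be the Gauss curvature of $N$. Since $\ip pX=1$,
$$\Ric(X,p)=\mathcal K\geq r,\qquad \mathcal D(X)=\ip{D\mathcal K}{X+X^\top}.$$
Hence $\mathrm{III}\leq 2K_2w$. On the other hand, $mw^2\geq kw$ and $k(k^2-K)\geq 2K_2$. So \eqref{I+II} again leads to $\mathrm{I}+\mathrm{II}+\mathrm{III}<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-integrated}]
Taking $V=\dot x/2$ in \eqref{Harnack-general}, we get
$$-\frac{\dd}{\dd t}\log\big(\sqrt t\,H(x(t),t)\big)\leq\frac{h(\dot x,\dot x)}{4H}+2k\sqrt{H^2+|\dot x|^2}+2k\sqrt{\frac n{2t}}+nk^2-r.$$
The speed of $t\mapsto F(x(t),t)$ is $\sqrt{H^2+|\dot x|^2}$, so integration gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-hyperbolic}}

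\begin{proof}
Inequality \eqref{Harnack-hyperbolic} is the case $K=1$, $K_1=K_2=0$, $r=-n$ of Theorem \ref{Thm-general}. We turn to the examples, with $n\geq 2$ and $\theta\in(0,1)$ fixed.

We use the Klein model $\{(x,y)\in\mathbb{R}\times\mathbb{R}^n:x^2+|y|^2<1\}$. In this model, the hyperbolic second fundamental form of a hypersurface is a positive multiple of the Euclidean one. Consider the cylinder $\{|y|^2=1/2\}$. It is obtained by rotating a geodesic $c$ about the $x$-axis, and the distance $d$ from $c$ to the axis satisfies $\tanh d=1/\sqrt2$, that is, $\sinh d=1$. Let $\varsigma$ be the arclength on $c$, measured from the point closest to the axis.

Away from the axis, the hyperbolic metric is the warped product $g_{\mathbb{H}^2}+\varphi^2g_{\mathbb{S}^{n-1}}$ over a half-plane. Here $\varphi$ is the hyperbolic sine of the distance to the axis, and its Hessian on the half-plane is $\varphi g_{\mathbb{H}^2}$. Along $c$ this gives $\varphi=\cosh\varsigma$ and $D_\nu\varphi=\cosh d=\sqrt2$. The principal curvatures of the cylinder are therefore $0$, in the direction $\partial_\varsigma$, and $\sqrt2/\cosh\varsigma$ with multiplicity $n-1$. Consequently,
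\begin{equation}\label{Cylinder}
\partial_\varsigma H=-H\tanh\varsigma,\qquad \partial_\varsigma^2H-H=-\frac{2H}{\cosh^2\varsigma}<0.
\end{equation}

Choose $\varsigma_0$ with $\tanh\varsigma_0>\theta$, and let $\Sigma$ be the part of the cylinder where $\varsigma_0\leq\varsigma\leq\varsigma_0+1$. It lies over a compact interval $I\subset(-1/\sqrt2,1/\sqrt2)$ of the axis. Take a smooth function $\chi$ on $\mathbb{R}$ such that $\chi=0$ on $I$, $\chi''>0$ outside $I$, and $\chi(x)>1/2$ for $|x|\geq1/\sqrt2$. For small $\varepsilon\geq 0$, the sets
$$M^\varepsilon=\big\{|y|^2+\chi(x)+\varepsilon x^2=1/2\big\}$$
form a smooth family of closed hypersurfaces in the unit ball, all with $H>0$. They are strictly convex for $\varepsilon>0$. The hypersurface $M^0$ is convex and contains $\Sigma$. The only unit null vectors of its second fundamental form are $\pm\partial_\varsigma$ at the points of $\Sigma$.

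The solutions of \eqref{MCF} starting from $M^\varepsilon$ exist on a common time interval and depend continuously on $\varepsilon$ in $C^\infty$. They have $H>0$ by \eqref{H-lower}, and they satisfy the standard evolution equation
$$\partial_th(V,V)=\nabla^2H(V,V)-Hh^2(V,V)-H|V|^2.$$
For $\varepsilon=0$ and $t=0$, this equation and \eqref{Cylinder} give $\partial_th(\partial_\varsigma,\partial_\varsigma)<0$ on $\Sigma$. So the solution starting from $M^0$ has a negative principal curvature at every small positive time. It follows that, for small $\varepsilon>0$, there is a first time $T_\varepsilon>0$ at which the second fundamental form has a unit null vector $e_\varepsilon$, and that $T_\varepsilon\to0$ as $\varepsilon\to0$.

Along a sequence $\varepsilon\to0$, the vectors $e_\varepsilon$ converge to a unit null vector of $M^0$. By \eqref{Cylinder}, we then have $|\nabla_{e_\varepsilon}H|>\theta H$ for some small $\varepsilon$. Take $T=T_\varepsilon$, and choose $e=\pm e_\varepsilon$ so that $\nabla_eH<-\theta H$. Since $h(e,e)=0$, we have $Z(se)=Z(0)+2s\nabla_eH$, and \eqref{Sharpness} follows.
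\end{proof}

\section{The case of nonnegative sectional curvature}\label{Sec-sectional}

It remains to prove Theorem \ref{Thm-sectional}. Let $N=\mathbb{H}^{n+1}$ with $n\geq 2$, and consider a solution with $H>0$. Given a smooth function $\delta:[0,T]\to(0,1]$, put $\hat S=S+\delta\ip\cdot\cdot$. For two vectors $X,Y$ at the same point, write
$$a=\ip pX,\qquad b=\ip pY,\qquad \omega=|p\wedge X\wedge Y|=P|X^\top\wedge Y^\top|.$$
Our auxiliary function is
\begin{equation}\label{Aux-sectional}
f(X,Y)=\hat S(X,X)+\hat S(Y,Y)+\gamma(a^2+b^2)-2\omega.
\end{equation}
The Greek index $\alpha$ runs from $3$ to $n$.

\subsection{A minimum principle}

\begin{proposition}\label{Prop-min}
There is a constant $C_0$, depending on the solution but not on $\delta$, with the following property. If $f\geq 0$ for $0<t\leq t_0$ and $f$ vanishes on a nonzero pair $(X,Y)$ at time $t_0$, then $\delta'(t_0)\leq C_0\delta(t_0)$.
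\end{proposition}

\begin{proof}
The constants $c,C>0$ below, and those implicit in $O(\delta)$, depend only on the solution on $[0,T]$. The function $f$ is homogeneous and is invariant under
$$(X,Y)\mapsto(X\cos\vartheta+Y\sin\vartheta,\,-X\sin\vartheta+Y\cos\vartheta).$$
So we may assume that
$$|X|^2+|Y|^2=1,\qquad b=0,\qquad X=U+\sigma\nu,$$
with $U$ tangent and $\sigma\geq0$. Thus $Y$ is tangent and $a=P\sigma$. We set $\mu=-\gamma a$.

Two preliminary bounds are needed. Varying $\sigma$ does not change $\omega$, so $\hat S(X,\nu)+\gamma aP=0$. Next, let $s_i=P\kappa_i+\delta$. Testing $f\geq 0$ on multiples of the first two principal directions gives $s_1\geq0$ and $s_1s_2\geq P^2$. Hence
\begin{equation}\label{Apriori}
|\mu|\leq C,\qquad s_1\geq c.
\end{equation}
In particular, all vector fields used below have bounded first derivatives at the point, so that
\begin{equation}\label{L-delta}
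L\big(\delta(|X|^2+|Y|^2)\big)=-\delta'+O(\delta).
\end{equation}
We always take a $\mu I$-extension of $X$. By \eqref{La} and \eqref{La-hyperbolic},
\begin{equation}\label{L-gamma}
L(\gamma a^2)=2\gamma^2a^2+2\gamma a(2\mu-na)=-2\mu^2-2n\gamma a^2.
\end{equation}

\textbf{Case 1.} $\omega>0$. Choose the tangent basis so that $e_1,e_2$ span the same oriented plane as $U,Y$. Define $J$ by $Je_1=e_2$, $Je_2=-e_1$ and $Je_\alpha=J\nu=0$. Then $\omega=P\ip{JU}Y$. The derivatives of $f$ in $X$ and $Y$ vanish, which means that
\begin{equation}\label{Critical-pair}
\hat SX=-PJY-\gamma ap,\qquad \hat SY=PJU.
\end{equation}
In particular $\hat S(Y,Y)=\omega$, and \eqref{Apriori} gives
\begin{equation}\label{Y-omega}
|Y|^2\leq C\omega.
\end{equation}
Write $\approx$ for equality up to $O(\delta)$, and let $\tau=S(e_1,e_1)+S(e_2,e_2)$. By \eqref{Critical-pair},
\begin{gather*}
\eta_X\approx-JY,\qquad \eta_Y\approx JU,\\
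S(X,U)\approx S(Y,Y)\approx\omega,\qquad S(X,X)\approx\omega-\gamma a^2.
\end{gather*}
For $W$ in the span of $e_1,e_2$ we have $S(JW,JW)=\tau|W|^2-S(W,W)$. Hence
\begin{equation}\label{Trace}
S(JY,JY)+S(JU,JU)+\sigma^2\tau\approx\tau-\omega-S(U,U).
\end{equation}

Take a $(-\sigma J)$-extension of $Y$. Formula \eqref{Key-hyperbolic} yields
\begin{align*}
L\big(S(X,X)\big)&\approx2S(JY,JY)+2\mu^2+6n\gamma a^2+2|X|^2-2S(U,U)-2(n-1)\omega,\\
L\big(S(Y,Y)\big)&\approx2S(JU,JU)+2\sigma^2\tau+2|Y|^2-2n\omega.
\end{align*}
Also $L(\gamma b^2)=0$, since $b=0$ and $\nabla b=0$. Combining these with \eqref{L-delta}, \eqref{L-gamma} and \eqref{Trace}, we obtain
\begin{equation}\label{L-quadratic}
L(f+2\omega)\approx2+2\tau+4n\gamma a^2-4S(U,U)-4n\omega-\delta'.
\end{equation}

We next compute $L\omega$. Let $\Theta=p\wedge X\wedge Y$. At the point, $\Theta=\omega\,\Theta_0$ with $\Theta_0=\nu\wedge e_1\wedge e_2$. Thus
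\begin{equation}\label{L-norm}
L\omega=\ip{L\Theta}{\Theta_0}+\frac1\omega\sum_i|(D_i\Theta)^\perp|^2,
\end{equation}
where $\perp$ denotes the component orthogonal to $\Theta_0$. Abbreviate
\begin{align*}
[A_1,A_2,A_3]&=\ip{A_1\wedge A_2\wedge A_3}{\Theta_0}\\
&=\ip{A_1}\nu\ip{JA_2}{A_3}+\ip{A_2}\nu\ip{JA_3}{A_1}+\ip{A_3}\nu\ip{JA_1}{A_2}.
\end{align*}
By \eqref{LX} and \eqref{La-hyperbolic},
$$[Lp,X,Y]+[p,LX,Y]+[p,X,LY]=-n\omega-2\mu\ip{J\beta}Y+2\sigma\ip\beta U.$$
By \eqref{Extension} and $D_ip=Se_i$,
\begin{align*}
\sum_i[D_ip,D_iX,Y]&\approx\mu\ip{J\beta}Y+S(JY,JY),\\
\sum_i[D_ip,X,D_iY]&\approx-\sigma\ip\beta U+\sigma^2\tau+S(JU,JU),\\
\sum_i[p,D_iX,D_iY]&=-2\mu a=2\gamma a^2.
\end{align*}
These three sums enter $\ip{L\Theta}{\Theta_0}$ with a factor $2$. The terms containing $\beta$ cancel, and \eqref{Trace} gives
\begin{equation}\label{L-Theta}
\ip{L\Theta}{\Theta_0}\approx2\tau+4\gamma a^2-2S(U,U)-(n+2)\omega.
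\end{equation}
The interior product of $e_\alpha$ with $\Theta_0$ is zero, while its interior product with $D_\alpha\Theta$ is $(S(e_\alpha,e_\alpha)X+\gamma ap)\wedge Y$. Put $\ell_\alpha=\hat S(e_\alpha,e_\alpha)$. In view of \eqref{Y-omega},
\begin{equation}\label{Perp}
\begin{aligned}
\frac1\omega|(D_\alpha\Theta)^\perp|^2&\geq\frac1\omega\big|(\ell_\alpha X+\gamma ap)\wedge Y\big|^2-C\delta\\
&=\frac{\ell_\alpha^2\omega}{P^2}+\frac{|Y|^2}{\omega}(\ell_\alpha\sigma+\gamma aP)^2-C\delta.
\end{aligned}
\end{equation}
By \eqref{Level}, $1-\tau\approx\sum_\alpha\ell_\alpha$. Therefore \eqref{Touching} and \eqref{L-quadratic}--\eqref{Perp} imply
\begin{equation}\label{Sum-alpha}
0\leq Lf\leq2\sum_\alpha T_\alpha-\delta'+C\delta,
\end{equation}
where
$$T_\alpha=\ell_\alpha+2\gamma a^2-\omega-\frac{\ell_\alpha^2\omega}{P^2}-\frac{|Y|^2}{\omega}(\ell_\alpha\sigma+\gamma aP)^2.$$

We claim that $T_\alpha\leq 0$. Let $\lambda=\ell_\alpha\omega/P^2$. Since $\sigma^2+|U|^2+|Y|^2=1$,
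\begin{equation}\label{T-alpha}
\begin{aligned}
T_\alpha={}&-\frac{P^2}{\omega}\Big(\lambda^2-(|U|^2+|Y|^2)\lambda+|U\wedge Y|^2\Big)\\
&+\ell_\alpha\sigma^2+2\gamma a^2-\frac{|Y|^2}{\omega}(\ell_\alpha\sigma+\gamma aP)^2.
\end{aligned}
\end{equation}
By \eqref{Critical-pair}, for all real $\xi_1,\xi_2$,
\begin{align*}
0&\leq f(X+\xi_1e_\alpha,Y+\xi_2e_\alpha)\\
&=\ell_\alpha(\xi_1^2+\xi_2^2)+2\omega-2\sqrt{\omega^2+P^2|\xi_1Y-\xi_2U|^2}.
\end{align*}
Expanding to second order gives $\lambda(\xi_1^2+\xi_2^2)\geq|\xi_1Y-\xi_2U|^2$. So $\lambda$ is at least the largest eigenvalue of the Gram matrix of $U,Y$. The bracket in the first line of \eqref{T-alpha} is the characteristic polynomial of that matrix at $\lambda$, and is therefore nonnegative. Furthermore, $\lambda\geq|U|^2\geq\omega^2/(P^2|Y|^2)$, that is, $|Y|^2/\omega\geq1/\ell_\alpha$. Since $\sigma P=a$,
$$\frac{|Y|^2}{\omega}(\ell_\alpha\sigma+\gamma aP)^2\geq\ell_\alpha\sigma^2+2\gamma a^2.$$
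Thus the second line of \eqref{T-alpha} is nonpositive as well. The claim is proved, and \eqref{Sum-alpha} gives $\delta'\leq C\delta$.

\textbf{Case 2.} $\omega=0$. Suppose that $U\neq0$. As $n\geq2$, there is a unit tangent vector $e\perp U$. Then
$$f(X,Y+\xi e)+f(X,Y-\xi e)=-4P|U||\xi|+O(\xi^2),$$
which is negative for small $\xi\neq0$. So $U=0$. Perturbing $X$ in the same way shows that $Y=0$. Hence $X=\nu$ and $a=P$.

The quadratic form $f(\cdot,0)$ is nonnegative and vanishes at $\nu$. This gives $\eta_X=0$ and $S(X,X)=-\gamma P^2-\delta$. Let $f_0=f(X,0)$, evaluated on the extension of $X$. By \eqref{Key-hyperbolic}, \eqref{L-delta} and \eqref{L-gamma},
\begin{equation}\label{L-f0}
Lf_0=2+4n\gamma P^2-\delta'+O(\delta).
\end{equation}

To bound $Lf_0$ from below, we work on the slice $t=t_0$. Choose normal coordinates $x_1,\dots,x_n$ along the principal directions at the given point, and extend these directions to a tangent orthonormal frame $e_1,\dots,e_n$. The numbers $P$, $\kappa_i$ and $s_i$ will denote values at $x=0$. By \eqref{Extension}, the components of $U=X-\ip X\nu\nu$ satisfy $U_i=(\mu-\kappa_i)x_i+O(|x|^2)$, so that
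\begin{equation}\label{U-expansion}
PU_i=-(s_i-\delta+\gamma P^2)x_i+O(|x|^2).
\end{equation}
At a nearby point, let $W=w_1e_1+w_2e_2\neq0$. Minimizing $f(X,\xi W)\geq0$ over $\xi$, we obtain
\begin{align*}
f_0&\geq\frac{|p\wedge X\wedge W|^2}{\hat S(W,W)}\\
&=P^2\,\frac{(U_1w_2-U_2w_1)^2+|W|^2\sum_\alpha U_\alpha^2}{s_1w_1^2+s_2w_2^2}\,\big(1+O(|x|)\big).
\end{align*}
Take $(w_1,w_2)=(-U_2/s_1,U_1/s_2)$, or any nonzero pair if $U_1=U_2=0$. Since $s_1\leq s_2$,
$$f_0\geq P^2\bigg(\frac{U_1^2}{s_2}+\frac{U_2^2}{s_1}+\sum_\alpha\frac{U_\alpha^2}{s_2}\bigg)+O(|x|^3).$$
Write $1'=2$, $2'=1$ and $\alpha'=2$. By \eqref{Touching}, \eqref{U-expansion} and \eqref{Apriori},
$$Lf_0\geq\Delta f_0\geq2\sum_i\frac{(s_i+\gamma P^2)^2}{s_{i'}}-C\delta\geq2\sum_i\frac{s_i^2}{s_{i'}}+4\gamma P^2\sum_i\frac{s_i}{s_{i'}}-C\delta.$$
We have $s_\alpha\geq s_2$, as well as
$$\frac{s_1^2}{s_2}+\frac{s_2^2}{s_1}\geq s_1+s_2,\qquad \frac{s_1}{s_2}+\frac{s_2}{s_1}\geq2.$$
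Since $\sum_is_i\geq1$, it follows that $Lf_0\geq2+4n\gamma P^2-C\delta$. Comparison with \eqref{L-f0} gives $\delta'\leq C\delta$ in this case too.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-sectional}}

\begin{proof}
By \eqref{H-lower}, $H>0$ on $M\times[0,T]$. Let $C_0>0$ be as in Proposition \ref{Prop-min}. We take $\delta=\varepsilon e^{(C_0+1)t}$ in \eqref{Aux-sectional}, with $\varepsilon>0$ so small that $\delta\leq1$, and we consider $f$ on pairs with $|X|^2+|Y|^2=1$.

First, $f>0$ for small $t>0$. Otherwise there are pairs at times $t_j\to0$ on which $f\leq0$. Since $\gamma(t_j)\to\infty$, a subsequence converges to a pair of tangent vectors $V,W$ at time $0$ with
$$P\big(h(V,V)+h(W,W)-2|V\wedge W|\big)+\varepsilon\leq0.$$
This is impossible, because at time $0$
\begin{align*}
h(V,V)+h(W,W)&\geq2\sqrt{h(V,V)h(W,W)-h(V,W)^2}\\
&\geq2\sqrt{\kappa_1\kappa_2}\,|V\wedge W|\geq2|V\wedge W|.
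\end{align*}
As $\delta'>C_0\delta$, Proposition \ref{Prop-min} rules out a first zero of $f$. Hence $f>0$ for all $t\in(0,T]$. We let $\varepsilon\to0$ and take $X=H\nu-V$ and $Y=W$. By \eqref{Z-Hessian}, the resulting inequality is \eqref{Harnack-sectional}.

Finally, replace $(V,W)$ by $(sV,sW)$ in \eqref{Harnack-sectional} and let $s\to\infty$. This gives $h(V,V)+h(W,W)\geq2|V\wedge W|$ at all times, and in particular $h>0$. The last assertion of the theorem is the case $W=0$, $V=-h^{-1}\nabla H$ of \eqref{Harnack-sectional}.
\end{proof}

\section*{AI use disclosure}

The results and the text of this paper were produced by an AI system.

\end{document}
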